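\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\OO}{\mathcal O}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hh}{\mathfrak h}
\newcommand{\gss}{\mathfrak g^{\mathrm{ss}}}
\newcommand{\kbar}{\bar k}
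\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Thetabar}{\overline{\Theta}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\Qad}{Q^{\mathrm{ad}}}
\newcommand{\Fhat}{\widehat F}
\newcommand{\St}{\mathrm{St}}

\title[Generators of pseudodeformation rings]{The number of generators of deformation rings of pseudocharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pa\v{s}k\={u}nas and Quast proved that deformation rings of $G$-pseudocharacters of a profinite group $\Gamma$ are noetherian under Mazur's finiteness condition. We show that $C^{h+1}$ generators always suffice, where $h$ is the dimension of $H^1$ of the semisimplified adjoint representation and $C$ depends only on $G$. Exponential growth does occur whenever $p$ divides the order of the Weyl group. For connected $G$ and all other $p$ we prove a bound polynomial in $h$, except possibly at finitely many primes when $G$ has a factor of exceptional type.
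\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The deformation ring of an absolutely irreducible mod $p$ representation $\rhobar$ of a profinite group $\Gamma$ needs exactly $\dim H^1(\Gamma,\operatorname{ad}\rhobar)$ generators. When $\rhobar$ is reducible one usually deforms its pseudocharacter instead, a notion which V.~Lafforgue \cite{Laf} defined for all reductive groups. The resulting ring behaves like a ring of invariants, and such rings can need far more generators than there are variables. In this paper we ask how many more. The answer depends on the prime $p$.

\subsection{Results}
Let $\OO$ be the ring of integers in a finite extension of $\mathbb Q_p$ and let $k$ be its residue field. Let $G$ be a generalised reductive $\OO$-group scheme: $G$ is smooth and affine, its neutral component $G^0$ is reductive, and $G/G^0$ is finite. Let $W$ be the Weyl group of $G^0_{\kbar}$.

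Let $\Thetabar$ be a continuous $k$-valued $G$-pseudocharacter of an arbitrary profinite group $\Gamma$. By \cite{Qu} it comes from a continuous $G$-semisimple representation $\rhobar:\Gamma\to G(\kbar)$, and its deformation functor $\Def_{\Thetabar}$ is pro-represented by a ring $R^{\ps}_{\Thetabar}$. Let $\gss$ be the semisimplification of the $\kbar[\Gamma]$-module $\mathfrak g=\operatorname{Lie}G_{\kbar}$. Put
$$h(\Thetabar)=\dim_{\kbar}H^1(\Gamma,\gss),\qquad t(\Thetabar)=\dim_k\Def_{\Thetabar}(k[\varepsilon]).$$
Thus $t(\Thetabar)$, if finite, is the least $t$ such that $R^{\ps}_{\Thetabar}$ is a quotient of $\OO\llbracket x_1,\dots,x_t\rrbracket$. Pa\v{s}k\={u}nas and Quast \cite[Corollary 1.2]{PQ} proved that $t(\Thetabar)$ is finite if $\Gamma$ satisfies Mazur's condition $\Phi_p$. By inflation--restriction this condition implies that $h(\Thetabar)$ is finite. For an integer $h\ge0$ let $t_G(h)$ be the supremum of $t(\Thetabar)$ over all pairs $(\Gamma,\Thetabar)$ with $h(\Thetabar)\le h$.

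\begin{thm}\label{main}
There are constants $C,c>1$ depending only on $G_{\kbar}$, and an absolute constant $p_0$, such that the following hold.
\begin{enumerate}
\item $t_G(h)\le C^{h+1}$ for all $h$.
\item If $p$ divides $|W|$ then $t_G(h)\ge c^h$ for all large $h$.
\item Let $G$ be connected and let $p\nmid|W|$. If $G_{\kbar}$ has a simple factor of exceptional type, assume also that $p>p_0$. Then $t_G(h)\le C(h+1)^C$ for all $h$.
\end{enumerate}
\end{thm}

\begin{cor}\label{dichotomy}
Let $G$ be connected, with all simple factors of type $A$, $B$, $C$ or $D$. Then $t_G$ grows exponentially if $p$ divides $|W|$, and is bounded by a polynomial otherwise.
\end{cor}

One would like to have Corollary \ref{dichotomy} for all connected $G$. We do not achieve this: the finitely many pairs consisting of an exceptional type and a prime $p\le p_0$ not dividing $|W|$ remain open. We have not computed $p_0$.

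Let $K=\Ker\rhobar$ and $\Delta=\Gamma/K$. The main theorem of \cite{PQ} says that deformations of $\Thetabar$ factor through the extension $Q$ of $\Delta$ by the maximal pro-$p$ quotient of $K$. The size of $Q$ is not controlled by $h(\Thetabar)$, so we need a smaller group. Call an open normal subgroup $U\subset K$ of $\Gamma$ \emph{admissible} if $K/U$ has a $\Gamma$-stable series whose factors are simple $\Fp[\Delta]$-modules which embed into $\gss$. Admissible subgroups are closed under finite intersections. The limit $\Qad$ of the groups $\Gamma/U$ is a quotient of $Q$.

\begin{thm}[Propositions \ref{factor} and \ref{generate}]\label{intro_factor}
All deformations of $\Thetabar$ factor through $\Qad$. If $h(\Thetabar)$ is finite then $\Qad$ is topologically generated by $h(\Thetabar)+r$ elements, where $r$ depends only on $G_{\kbar}$.
\end{thm}

\subsection{What was known before}
Noetherianity under $\Phi_p$ is due to Chenevier \cite{Ch} for $\GL_n$, to Quast \cite{Qu} for finitely generated $\Gamma$ and for several classical groups, and to Pa\v{s}k\={u}nas and Quast \cite{PQ} in general. Quast \cite[Theorem B (3)]{Qu} also treats groups $G$ whose invariants come from a representation $\iota:G\to\GL_n$ with $p>n$, assuming only that $H^1(\Gamma,\operatorname{ad}\iota\rhobar)$ is finite dimensional. These statements give no bound for $t(\Thetabar)$. For $\GL_n$ and multiplicity free $\rhobar$ the tangent space has been described by Bella\"iche \cite{Be} and Wang-Erickson \cite{WE}.

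On the side of invariant theory, Domokos--Kuzmin--Zubkov \cite{DKZ} showed that for $p\le n$ the invariants of $m$ matrices of size $n$ are not generated in a degree independent of $m$. Lopatin \cite{Lo2} studied the orthogonal analogue. For $p>n$ the Nagata--Higman theorem \cite{Hi} bounds the degrees. For $\Sp_N$ and $\SO_N$ this method requires $p>N$, whereas Corollary \ref{dichotomy} needs all odd $p>N/2$. Derksen and Makam \cite{DM} bounded the degrees for linear actions of reductive groups in large characteristic.

\subsection{What we do}
Theorem \ref{intro_factor} is proved by refining the argument of \cite{PQ}. It reduces Theorem \ref{main} to a question about the tangent spaces of $G^m\sslash G^0$.

In Section \ref{sec_frob} we construct a Frobenius splitting of this quotient which almost divides degrees by $p$. It follows that the generators have degree $O(m)$, which gives part (1). The use of the Steinberg module to split rings of invariants goes back to Hashimoto \cite{Ha}. In Section \ref{sec_lower} we use an element of order $p$ in $W$ to produce exponentially many tangent vectors. In Section \ref{sec_large} we treat large $p$ by combining the splitting with the polarisation idea of \cite{DM}.

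The classical groups take the most work. As in \cite{Ch}, the tangent space is controlled by the nilpotence of an ideal in a Cayley--Hamilton algebra. In Section \ref{sec_nil} we prove a Nagata--Higman theorem for algebras with involution, which gains the missing factor of $2$.

\subsection{Motivation}
Let $F$ be a number field and let $\Gamma=\Gal(F_S/F)$, where $S$ is a finite set of places containing those above $p$ and $\infty$. Adding a prime to $S$ increases $h(\Thetabar)$ by at most $\dim\mathfrak g$, as one sees by restricting classes to its inertia group. So in the situation of Theorem \ref{main} (3) the number of generators of $R^{\ps}_{\Thetabar}$ grows at most polynomially in the number of auxiliary primes.

\section{Reduction to free profinite groups}\label{sec_red}

Recall that a $G$-pseudocharacter of $\Gamma$ over an $\OO$-algebra $A$ is a sequence of $\OO$-algebra maps $\Theta_n:\OO[G^n]^{G^0}\to\mathrm{Map}(\Gamma^n,A)$, compatible with reindexing and multiplying the arguments. Its kernel consists of those $\delta\in\Gamma$ such that no function $\Theta_n(f)$ changes when its last argument is multiplied by $\delta$. The universal deformation $\Theta^u$ factors through $\Gamma/\Ker\Theta^u$, and $\Ker\Theta^u$ is a closed normal subgroup contained in $K$; see \cite[Sections 2 and 5]{PQ}.

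Let $\Fhat_m$ be the free profinite group of rank $m$. Framed deformation rings $R^{\square}_{\rhobar}$ are taken with a finite residue field $k'\supset k$ such that $\rhobar(\Gamma)\subset G(k')$.

\begin{thm}[{\cite[Proposition 4.1, Corollary 4.3]{PQ}}]\label{free}
If $\Gamma=\Fhat_m$ then $R^{\ps}_{\Thetabar}$ is the completion of $\OO[G^m]^{G^0}$ at the maximal ideal defined by $\Thetabar$, and the map $R^{\ps}_{\Thetabar}\to R^{\square}_{\rhobar}$ is injective.
\end{thm}

For a possibly disconnected reductive group $H$ over $\kbar$ we put
$$X_m(H)=H^m\sslash H^0,\qquad e_H(m)=\max_{x\in X_m(H)(\kbar)}\dim T_xX_m(H).$$
The formation of $\OO[G^m]^{G^0}$ commutes with base change \cite[\S 2.4]{Qu}. Hence for $\Gamma=\Fhat_m$ we have
\begin{equation}\label{tangent}
t(\Thetabar)=\dim T_xX_m(G_{\kbar}),
\end{equation}
where $x$ is the point defined by $\rhobar$.

\begin{lem}\label{rank}
Suppose that $H$ has a faithful representation $V$ of dimension $v$. Then every finite $H$-completely reducible subgroup $\Delta$ of $H(\kbar)$ is generated by $r(H):=\lfloor 3v/2\rfloor+|H/H^0|$ elements.
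\end{lem}
\begin{proof}
The largest normal $p$-subgroup of $\Delta\cap H^0$ is normal in $\Delta$, hence completely reducible \cite[Theorem 3.10, \S6.3]{BMR}. It is unipotent, hence trivial by the Borel--Tits theorem. So $\Delta\cap H^0$ acts faithfully on the semisimplification of $V$. By a theorem of Kov\'acs and Robinson \cite{KR}, a finite completely reducible linear group of degree $v$ is generated by $\lfloor3v/2\rfloor$ elements.
\end{proof}

\begin{prop}\label{factor}
The group $\Gamma/\Ker\Theta^u$ is a quotient of $\Qad$.
\end{prop}
\begin{proof}
Let $U$ be open and normal in $\Gamma$ with $\Ker\Theta^u\subset U\subset K$. We must show that $U$ is admissible. Choose $\pi:\Fhat_m\to\Gamma$ which surjects onto $\Gamma/U$, and let $\rho:\Fhat_m\to G(R^\square)$ be the universal lift of $\rhobar\pi$.

We claim that $\pi(\Ker\rho)\subset\Ker\Theta^u$. Let $\delta\in\Ker\rho$ and $\gamma_1,\dots,\gamma_n\in\Gamma$. Extend $\pi$ to $\pi':\Fhat_{m+n}\to\Gamma$ by sending the new generators to the $\gamma_i$. Then $\rhobar\pi'$ has the same image as $\rhobar$, so it is $G$-semisimple. Its universal lift restricts to a lift of $\rhobar\pi$, and therefore kills $\delta$. By Theorem \ref{free}, $\delta$ lies in the kernel of every deformation of $\Thetabar\circ\pi'$, in particular of $\Theta^u\circ\pi'$. Thus $\Theta^u_n(f)(\gamma_1,\dots,\gamma_n\pi(\delta))=\Theta^u_n(f)(\gamma_1,\dots,\gamma_n)$, as claimed.

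So $K/U$ is a quotient of $\rho(\pi^{-1}K)$. The congruence filtration on this group has graded pieces which are $\Fp[\Delta]$-submodules of $\operatorname{Lie}G_{k'}\otimes_{k'}\mm^i/\mm^{i+1}$, where $\mm$ is the maximal ideal of $R^\square$. Their composition factors embed into $\gss$, since $\gss$ is semisimple over $\Fp[\Delta]$.
\end{proof}

\begin{prop}\label{generate}
If $h(\Thetabar)\le h$ and $r=r(G_{\kbar})$ then $\Qad$ is topologically generated by $r+h$ elements.
\end{prop}
\begin{proof}
Choose $\gamma_1,\dots,\gamma_r\in\Gamma$ whose images generate $\Delta$. A coboundary vanishing at these elements is zero. So the continuous cocycles $\Gamma\to\gss$ vanishing at them form a space of dimension at most $h$. Choose $\gamma_{r+1},\dots,\gamma_{r+h}$ so that no non-zero cocycle vanishes at all the $\gamma_i$, and let $\Sigma$ be the subgroup generated by all the $\gamma_i$.

Suppose that $\Sigma U\ne\Gamma$ for some admissible $U$. Since $\Sigma K=\Gamma$, the series for $K/U$ has consecutive terms $U_1\subset U_2$ with $\Sigma U_1\ne\Gamma=\Sigma U_2$. The image of $\Sigma$ in $\Gamma/U_1$ meets the simple module $U_2/U_1$ in a proper submodule, so it is a complement to $U_2/U_1$. Projection onto $U_2/U_1\subset\gss$ is then a non-zero cocycle vanishing on $\Sigma$, a contradiction.
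\end{proof}

\begin{cor}\label{reduction}
$t_G(h)\le e_{G_{\kbar}}(h+r(G_{\kbar}))$.
\end{cor}
\begin{proof}
Restriction along a map $\Fhat_{r+h}\to\Gamma$ which surjects onto $\Qad$ is injective on deformations. Now use \eqref{tangent}.
\end{proof}

\section{Frobenius splitting}\label{sec_frob}

Let $H$ be a possibly disconnected reductive group over $\kbar$. Let $A=\kbar[H^m]$ and $R=A^{H^0}$, where $m\ge1$.

We first define a filtration. Choose a finite dimensional subspace $V_0\subset\kbar[H]$ which contains $1$, generates $\kbar[H]$, and is stable under left and right translations. For $n\ge1$ let $B_nt^n$ be the degree $n$ part of the integral closure of $\kbar[V_0t]$ in $\kbar[H][t]$, and let $B_0=\kbar$. The spaces $B_n\subset\kbar[H]$ are translation stable, increasing and exhaustive. The graded algebra $B=\bigoplus B_n$ is finitely generated. If $u^p\in B_{pn}$ and $n\ge1$ then $u\in B_n$.

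For $\nu\in\mathbb N^m$ put $B_\nu=\bigotimes_iB_{\nu_i}\subset A$. The graded ring $\widetilde R=(B^{\otimes m})^{H^0}$ has $\widetilde R_n=\bigoplus_{|\nu|=n}B_\nu^{H^0}$ and maps onto $R$. For real $n\ge0$ let $R_{\le n}$ be the image of $\widetilde R_{\lfloor n\rfloor}$.

\begin{prop}\label{split}
There is an additive map $\sigma:R\to R$ such that
$$\sigma(1)=1,\qquad\sigma(u^pv)=u\sigma(v),\qquad\sigma(R_{\le n})\subset R_{\le n/p+am},$$
where the integer $a\ge1$ does not depend on $m$.
\end{prop}
\begin{proof}
Let $H'\to H^0$ be a central extension by a torus such that the derived group of $H'$ is simply connected. Let $\St$ be a simple $H'$-module which restricts to the Steinberg module of the derived group. It is simple and projective over the Frobenius kernel of $H'$ \cite[II.10.2, II.11.8]{Ja}. So $\mathcal S=\End(\St)$ is projective over the Frobenius kernel $H_1$ of $H^0$, and $\mathcal S^{H_1}=\kbar$. The Steinberg module is stable under all automorphisms of the derived group. Hence the action of $H^0$ on the algebra $\mathcal S$ extends to $H$.

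Let $\Lambda$ span the line of left integrals in the distribution algebra of $H_1$. The group $H^0$ acts on this line through a character which is trivial on the centre, so $\Lambda$ is $H^0$-invariant. Projectivity gives $\Lambda\mathcal S=\mathcal S^{H_1}$. Thus $\Lambda$ acts on $\mathcal S$ through a non-zero invariant linear form, and we may scale it so that $\Lambda X=\tr(X)\cdot1$.

Let $\int:\kbar[H]\to\kbar[H]$ be the action of $\Lambda$ by right translation. This map takes values in $\kbar[H]^{H_1}=\kbar[H]^p$, is $\kbar[H]^p$-linear, preserves each $B_n$, and commutes with conjugation by $H^0$. For $X\in\mathcal S$ it sends the function $g\mapsto g\cdot X$ to the constant $\tr(X)\cdot1$. Let $E_{ij}$ be the matrix units of $\mathcal S$ and put
$$\Phi(g)=\sum_{i,j}(g\cdot E_{ij})E_{ji}.$$
Then $\Phi:H\to\mathcal S$ is equivariant for conjugation and $\int\Phi=1$. Choose $a\ge1$ with $\Phi\in B_a\otimes\mathcal S$.

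For $u\in R$ apply $\int$ in each of the $m$ variables to the function $u\,\Phi(g_1)\cdots\Phi(g_m)$. The result lies in $(A^p\otimes\mathcal S)^{H^0}$. Since $H_1$ acts trivially on $A^p$, this space equals $R^p\otimes1$. We write the result as $\sigma(u)^p\otimes1$. The first two properties are clear. If $u\in B_\nu^{H^0}$ then $\sigma(u)^p$ lies in $\bigotimes_i(B_{\nu_i+a}\cap\kbar[H]^p)$. So $\sigma(u)\in B_{\nu'}^{H^0}$ with $\nu_i'=\lceil(\nu_i+a)/p\rceil\le\nu_i/p+a$.
\end{proof}

\begin{lem}\label{pigeon}
Let $S$ be a graded ring which is finite over $S_0[f_1,\dots,f_N]$, where $f_i\in S_D$. Let $b\ge1$ and let $u\in S_n$ with $n\ge(N+b)D$. Then for all large $q$
$$u^q\in\sum_{|\alpha|=b}f^{q\alpha}S_{q(n-bD)}.$$
\end{lem}
\begin{proof}
Let $S$ be generated as a module in degrees at most $n_0$. Then $u^q$ is a sum of multiples of monomials $f^\beta$ with $|\beta|\ge(qn-n_0)/D$. For large $q$ we have $\sum_i\lfloor\beta_i/q\rfloor\ge|\beta|/q-N>b-1$.
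\end{proof}

\begin{thm}\label{exp}
The algebra $\kbar[H^m]^{H^0}$ is generated by at most $C^m$ elements, where $C$ depends only on $H$. In particular, $e_H(m)\le C^m$.
\end{thm}
\begin{proof}
Embed $Y=\Spec B$ into an $H^0$-module $U$ using homogeneous generators of positive degree, and let $l=\dim U$. A point of $Y^m$ is a zero of $\widetilde R_+$ if and only if $0$ lies in the closure of its orbit. This condition depends only on the subspace of $U$ spanned by the coordinates, so it can be tested on $l$ coordinates at a time. Hence there is $D$, independent of $m$, such that $\widetilde R_D$ and $\widetilde R_+$ have the same zeros. By Noether normalisation $\widetilde R$ is finite over $\kbar[f_1,\dots,f_N]$, with $f_i\in\widetilde R_D$ and $N\le m\dim Y$.

Let $b=2am+1$ and $n_1=(N+b)D$. Let $u\in R_{\le n}$ with $n\ge n_1$ an integer. For large $q=p^e$, Lemma \ref{pigeon} gives $u^q=\sum_{|\alpha|=b}f^{q\alpha}u_\alpha$ in $R$, with $u_\alpha\in R_{\le q(n-bD)}$. Applying $\sigma^e$ we get
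$$u=\sum_{|\alpha|=b}f^\alpha\sigma^e(u_\alpha),\qquad\sigma^e(u_\alpha)\in R_{\le n-bD+2am}\subset R_{\le n-1}.$$
By induction $R_{\le n_1}$ generates $R$. Its dimension is at most $2^{n_1}P(1/2)^m$, where $P$ is the Hilbert series of $B$, and $n_1=O(m)$.
\end{proof}

\section{Primes dividing the order of the Weyl group}\label{sec_lower}

\begin{prop}\label{lower}
Let $H$ be a split connected reductive group over $\Zp$ whose Weyl group has order divisible by $p$. There is $c>1$ such that for all large $m$ the tangent space of $X_m(H_{\kbar})$ at the image of $(1,\dots,1)$ has dimension at least $c^m$.
\end{prop}
\begin{proof}
Let $T$ be a split maximal torus and let $w$ be an element of order $p$ in the Weyl group. The kernel of $1+w+\dots+w^{p-1}$ on $X_*(T)\otimes\Zp$ is non-zero and saturated. So it contains a vector $\xi$ with $w\xi\equiv\xi\not\equiv0\pmod p$.

Over $\Zp[\varepsilon_1,\dots,\varepsilon_m]/(\varepsilon_i^2)$ define points $t_i$ of $T$ by $\chi(t_i)=1+\varepsilon_i\langle\chi,\xi\rangle$. For $S\subset\{1,\dots,m\}$ and a function $f$ on $T^m$ or $H^m$, let $\phi_S(f)$ be the coefficient of $\prod_{i\in S}\varepsilon_i$ in $f(t_1,\dots,t_m)$. For $|S|=j\ge1$ let $v_j\in\mathbb N\cup\{\infty\}$ be the least valuation of $\phi_S(f)$, where $f\in\Zp[H^m]^H$. It is attained by a function $f_S$ of the variables in $S$ alone, so it depends only on $j$.

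\emph{We have $v_j\ge1$.} On a character $(\chi_1,\dots,\chi_m)$ of $T^m$ the value of $\phi_S$ is $\prod_{i\in S}\langle\chi_i,\xi\rangle$. This is zero for characters fixed by $w$, and modulo $p$ it is constant on $w$-orbits. The restriction of an invariant to $T^m$ is a $\Zp$-linear combination of fixed characters and of sums over orbits of length $p$.

\emph{The $v_j$ are bounded on an arithmetic progression.} Take a faithful representation of $H$. Let $a\ge1$ be the number of its weights $\mu$, with multiplicity, such that $\langle\mu,\xi\rangle$ is a unit. Choose $b$ with $p^b\nmid a$. If $f$ is the trace of $\prod_{i\in S}g_i$ and $(p-1)p^b$ divides $j$, then $\phi_S(f)=\sum_\mu\langle\mu,\xi\rangle^j\equiv a\pmod{p^b}$. So $v_j<b$ for such $j$.

Call $j$ \emph{primitive} if $v_j$ is finite and $v_j<v_i+v_{j-i}$ for $0<i<j$. If $v_j$ is finite and $j$ is not primitive, there is $i$ with $j/2\le i<j$ and $v_i\le v_j-1$. For large $m$ we can start with a multiple of $(p-1)p^b$ in $[m/4,m/2]$. After fewer than $b$ steps we reach a primitive $j$ with $2^{-b-2}m\le j\le m/2$.

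Since $\phi_S(ff')=\sum_{S'\subset S}\phi_{S'}(f)\phi_{S\setminus S'}(f')$, the maps $D_S=p^{-v_j}\phi_S\bmod p$ with $|S|=j$ are derivations $\Zp[H^m]^H\to\Fp$ at $(1,\dots,1)$. By base change they are tangent vectors of $X_m(H_{\kbar})$. They are linearly independent, because $D_{S'}(f_S)\ne0$ exactly when $S'=S$. Their number is $\binom mj\ge2^j$.
\end{proof}

\section{Large primes}\label{sec_large}

From now on $H$ is a connected reductive group over $\kbar$. We say that $H$ has \emph{polynomial growth} if $e_H(m)$ is bounded by a polynomial in $m$. For fixed $r$, call a point of $X_{r+s}(H)$ \emph{special} if it is the image of a tuple $(\bar g_1,\dots,\bar g_r,1,\dots,1)$.

\begin{lem}\label{special}
Let $r=r(H)$. Every tangent space of $X_s(H)$ embeds into the tangent space of $X_{r+s}(H)$ at a special point.
\end{lem}
\begin{proof}
Represent the point by a tuple $x\in H(\kbar)^s$ with closed orbit. It generates a finite group, which is completely reducible by \cite[Corollary 3.7]{BMR}. By Lemma \ref{rank} there are tuples of words $u:H^s\to H^r$ and $u':H^r\to H^s$ with $u'(u(x))=x$. The equivariant map $y\mapsto(u(y),\,y\cdot u'(u(y))^{-1})$ sends $x$ to $(u(x),1)$ and has an equivariant left inverse.
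\end{proof}

\begin{lem}\label{isogeny}
Polynomial growth passes to products, and to quotients by finite central subgroups of order prime to $p$.
\end{lem}
\begin{proof}
The case of products is clear. If $H=H'/Z$ then $X_{r+s}(H)=X_{r+s}(H')/Z^{r+s}$, and a special point lifts to a special point $x'$. A non-trivial element of $Z$ is not identified with $1$ in $X_1(H')$, so the stabiliser of $x'$ lies in $Z^r$. The completed local ring of $X_{r+s}(H)$ is the ring of invariants of this stabiliser in the completed local ring at $x'$. Choose generators of the latter which are eigenvectors. The invariants are then topologically generated by monomials of degree at most $|Z|^r$ in them.
\end{proof}

\begin{prop}\label{large}
Let $\mathcal H$ be a simply connected simple Chevalley group over $\mathbb Z$. Then $H=\mathcal H_{\kbar}$ has polynomial growth for all sufficiently large $p$.
\end{prop}
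\begin{proof}
Let $\hh=\operatorname{Lie}H$ and $d=\dim\hh$. Using a faithful representation over $\mathbb Z$ we may take $r=r(H)$ independent of $p$. Put
$$R=\kbar[H^{r+s}]^H,\qquad R'=\kbar[H^r\times\hh^s]^H,\qquad R_0=\kbar[H^r]^H.$$
The ring $R'$ is graded by the degree on $\hh^s$, and $R'_0=R_0$. Let $\mm\subset R$ be the ideal of a special point, $\mm_0=\mm\cap R_0$ and $\mm'=\mm_0+R'_+$. Then $T=\mm'/\mm'^2$ is a graded polynomial representation of $\GL_s$.

\emph{Step 1: $T\cong\mm/\mm^2$.} For large $p$ the Killing form is non-degenerate. Projecting $\operatorname{Ad}(g)-1$ orthogonally from $\End\hh$ to $\hh$ gives an equivariant map $H\to\hh$ which sends $1$ to $0$ and is \'etale there. It induces $R'\to R$. Let $I$ be the ideal of $H^r\times1$ in $\kbar[H^{r+s}]$. The composite
$$R'/R'_{\ge n}\to R/(I^n)^H\hookrightarrow(\kbar[H^{r+s}]/I^n)^H$$
is bijective, hence so is the first map. The graded algebras $R'$ and $\bigoplus_n(I^n)^H$ are finitely generated. So $R'_{\ge n}\subset\mm'^2$ and $(I^n)^H\subset\mm^2$ for large $n$, and the claim follows.

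\emph{Step 2: a degree bound linear in $s$.} By \cite[Theorems 2 and 3]{Se} the ring $\mathbb Z[\mathcal H^r\times(\operatorname{Lie}\mathcal H)^d]^{\mathcal H}$ is finitely generated and separates closed orbits in every characteristic. Let $D$ be a common multiple of the positive degrees of a set of homogeneous generators. It does not depend on $p$ or $s$.

Suppose that $R'_D$ vanishes at $(g,x)\in H^r\times\hh^s$. Choose $y\in\hh^d$ whose coordinates span the same subspace as those of $x$. All the integral invariants of positive degree vanish at $(g,y)$, so the orbit closures of $(g,y)$ and $(g,0)$ meet. The same then holds for $(g,x)$, so $R'_+$ vanishes at $(g,x)$. Thus $R'/\mm_0R'$ is finite over $\kbar[f_1,\dots,f_N]$ for some $f_i\in R'_D$, with $N\le(r+s)d$. By Nakayama's lemma in each degree, $R'_{\mm_0}$ is finite over $(R_0)_{\mm_0}[f_1,\dots,f_N]$.

Let $u\in R'_n$ with $n\ge(N+2)D$. Lemma \ref{pigeon} gives $u^q\in\sum_{i,j}(f_if_j)^qR_\mm$ for large $q=p^e$. The splitting $\sigma$ extends to $R_\mm$, and applying $\sigma^e$ gives $u\in\mm^2R_\mm$. By Step 1,
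\begin{equation}\label{linear}
T_n\ne0\quad\Longrightarrow\quad n<((r+s)d+2)D.
\end{equation}

\emph{Step 3: polarisation.} Assume that $p>(d+1)((r+1)d+2)D$. Suppose that $T_n\ne0$, and choose a weight $\nu\in\mathbb N^s$ of $T_n$ with the least number $s'$ of non-zero entries. The weight space $T_\nu$ is unchanged if we discard the variables with $\nu_i=0$. So \eqref{linear} holds with $s'$ in place of $s$.

If $s'>d$ then the $d+1$ smallest non-zero entries of $\nu$ have sum $n'\le(d+1)n/s'<p$. Fixing the other entries we obtain a non-zero $\GL_{d+1}$-submodule of $T_n$. It is a subquotient of a sum of copies of $\Sym^{n'}(\hh^*\otimes\kbar^{d+1})$. Since $n'<p$, Cauchy's formula shows that the highest weights of its simple constituents have at most $d$ non-zero entries. This contradicts the choice of $\nu$.

Hence $s'\le d$ and $n<((r+d)d+2)D$. So the number of weights of $T$ is bounded by a polynomial in $s$. Each $\dim T_\nu$ is at most the number of generators of the $R_0$-module $R'_\nu$, or of the algebra $R_0$ if $\nu=0$. These numbers are bounded independently of $s$ and $\mm$. Lemma \ref{special} finishes the proof.
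\end{proof}

\section{Nil algebras with involution}\label{sec_nil}

In this section $p$ is odd and algebras are associative $\kbar$-algebras with a linear involution $*$. An element $x$ is \emph{symmetric} if $x^*=x$ and \emph{skew} if $x^*=-x$. For a unital algebra $A$ let $\mathcal V_n(A)$ be the span of the maps
$$A^n\to A,\qquad(z_1,\dots,z_n)\mapsto\sum_{\pi\in S_n}\sgn(\pi)\,c_0z_{\pi(1)}c_1\cdots z_{\pi(n)}c_n\qquad(c_i\in A).$$
The condition $\mathcal V_n(A)=0$ is the Capelli identity. It holds with $n=N^2+1$ for all subquotients of the algebra of $N\times N$ matrices over a commutative ring.

\begin{thm}\label{nil}
Let $J$ be a non-unital algebra with involution such that its unital hull satisfies $\mathcal V_{n'}(\kbar\oplus J)=0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $n<p$ and $s^n=0$ for all symmetric $s\in J$;
\item[(b)] $n<2p$ and $Z^n=0$ for all $Z=\left(\begin{smallmatrix}a&x\\y&a^*\end{smallmatrix}\right)\in M_2(J)$ with $x,y$ skew.
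\end{enumerate}
Then there is $j$, depending only on $p$, $n$ and $n'$, such that $x_1z_1\cdots x_jz_j=0$ for all skew $x_i\in J$ and all $z_i\in J$.
\end{thm}

The proof is by contradiction and occupies the rest of the section. We pass to a prime counterexample, construct a trace on it, and rule out every possible value of the trace of $1$.

\subsection{A prime counterexample}
Let $\mathcal F$ be the free unital algebra with involution on countably many variables, and let $\mathcal F_+$ be its augmentation ideal. A \emph{substitution} is a unital $*$-endomorphism of $\mathcal F$ preserving $\mathcal F_+$. A \emph{T-ideal} is an ideal contained in $\mathcal F_+$ and stable under $*$ and all substitutions. Put $w_j=(x_1-x_1^*)z_1\cdots(x_j-x_j^*)z_j$, where the $x_i,z_i$ are distinct variables.

Fix $n$, $n'$ and one of the two hypotheses. The identities common to all the algebras $J$ in question form a T-ideal. If the theorem fails, this T-ideal contains no $w_j$. Enlarge it to a T-ideal $P$ which is maximal with this property. Let $A=\mathcal F/P$ and $A_+=\mathcal F_+/P$, and let $\mathcal Z$ be the centre of $A$. Then $A_+$ satisfies the hypotheses of the theorem and contains a non-zero skew element. Every non-zero T-ideal of $A$ contains some $w_j$, so any product of non-zero T-ideals is non-zero.

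\begin{lem}\label{cancel}
Let $a\in A$.
\begin{enumerate}
\item If $aI=0$ or $Ia=0$ for a non-zero T-ideal $I$, then $a=0$.
\item Let $0\ne\gamma\in\mathcal Z$ with $\gamma^*=\pm\gamma$. If $a$ and $\gamma$ are written in disjoint sets of variables and $\gamma a=0$, then $a=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Applying $*$ if necessary, we may assume that $aI=0$. The variables of an element of $I$ can be renamed so as to avoid those of $a$. Hence $\varphi(a)I=0$ for every substitution $\varphi$. The zero substitution shows that $a\in A_+$. The T-ideal $I'$ generated by $a$ satisfies $II'I=0$, so $I'=0$.

(2) All the elements $\varphi(\gamma)$ are central and annihilate $a$. If $\gamma\in A_+$ they generate a non-zero T-ideal. Otherwise one of them is a non-zero scalar.
\end{proof}

Let $\mathcal M$ be the algebra of operators on $A$ spanned by the maps $L_aR_b:z\mapsto azb$. We write tensors in $A\otimes A$ as $\alpha=\alpha'\otimes\alpha''$, omitting the summation sign. The next lemma is a variant of results of Kemer and Belov on central polynomials in prime varieties, see \cite{Bv}. Its proof uses the method of Razmyslov and Zubrilin, for which see \cite{KKR}.

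\begin{lem}\label{central}
There are $0\ne\gamma\in\mathcal Z\cap A_+$, finitely many $a_i\in A$, and operators $\phi_i\in\mathcal M$ with values in $\mathcal Z$, such that $\gamma z=\sum_i\phi_i(z)a_i$ for all $z\in A$.
\end{lem}
\begin{proof}
This is trivial if $A$ is commutative. Otherwise the largest $t$ with $\mathcal V_t(A)\ne0$ is at least $2$, and the values of the maps in $\mathcal V_t(A)$ span a non-zero T-ideal $I$. For $f\in\mathcal V_t(A)$ and $X=(a_1,\dots,a_t)\in A^t$ let $\phi_i(z)$ be obtained from $f(X)$ by replacing $a_i$ with $z$. Then $\phi_i\in\mathcal M$. We use the same notation for a second pair $(f',X')$.

Below $w(u,v)$ denotes any sum of terms $c_0uc_1vc_2$ and $c_0vc_1uc_2$. Since $\mathcal V_{t+1}(A)=0$ we have
\begin{align}
w(f(X),z)&=\sum\nolimits_iw(\phi_i(z),a_i),\label{E}\\
w(f(X),f'(X'))&=w(f(X'),f'(X)).\label{S}
\end{align}
The first identity is an alternation in $t+1$ arguments. For the second, let $T$ be a set of positions in $X'$. Let $E_T$ be the sum of all expressions obtained from $w(f(X),f'(X'))$ by exchanging the entries in $T$, in order, with $|T|$ entries of $X$. Alternating $X$ together with a non-empty set $S$ of positions in $X'$ gives $\sum_{T\subset S}(-1)^{|T|}E_T=0$. By induction $E_T=E_\emptyset$ for all $T$, and \eqref{S} is the case $|T|=t$.

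Next we claim that for every tensor $\alpha$
\begin{equation}\label{P}
\alpha'z\alpha''=0\text{ for all }z\in I\quad\Longrightarrow\quad w(\alpha',\alpha'')=0\text{ for all }w.
\end{equation}
Indeed, the hypothesis gives $\mu(\alpha')z\mu'(\alpha'')=0$ for all $\mu,\mu'\in\mathcal M$ and $z\in I$. Using \eqref{E} twice,
$$f(X)zf'(X')\,w(\alpha',\alpha'')=\sum_{i,j}\phi_i(\alpha')z\phi_j'(\alpha'')\,w(a_i,a_j')=0,$$
and Lemma \ref{cancel} applies.

For $\mu\in\mathcal M$ put $\theta_{f,X}(\mu)=\sum_i\phi_i(\mu a_i)$. By \eqref{E},
$$\theta_{f,X}(\mu\mu')\,f'(X')=\sum_{i,j}\phi_i(\mu a_j')\,\phi_j'(\mu'a_i)=f(X)\,\theta_{f',X'}(\mu'\mu).$$
Comparing this with the same formula for the pair $(\mu'\mu,1)$ gives $\theta_{f,X}(\mu\mu')=\theta_{f,X}(\mu'\mu)$.

Not all the $\theta_{f,X}$ vanish. To see this, take $\mu(z)=f'(z,b_2,\dots,b_t)$ and $f''\in\mathcal V_t(A)$. By \eqref{S} and then \eqref{E},
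$$\theta_{f,X}(\mu)f''(X')=\sum_i\phi_i(f'(X'))f''(a_i,b_2,\dots,b_t)=f(X)f''(f'(X'),b_2,\dots,b_t).$$
If all the $\theta_{f,X}$ were zero, every $f''$ would vanish as soon as one argument lies in $I$. Then \eqref{E} would give $I^2=0$, which is false.

So for suitable $f$, $X$ and $b$ the map $z\mapsto\theta_{f,X}(L_zR_b)$ is non-zero. It has the form $z\mapsto\alpha'z\alpha''$. It kills commutators, since $L_{[z,c]}R_b=[L_zR_b,L_c]$. Applying \eqref{P} to $\alpha'c\otimes\alpha''-\alpha'\otimes c\alpha''$ shows that $\lambda(z)=\alpha''z\alpha'$ commutes with every $c\in A$. Moreover $\lambda(I)\ne0$, again by \eqref{P}. Composing $\lambda$ with a suitable member of $\mathcal V_t(A)$ we obtain a non-zero member of $\mathcal V_t(A)$ with central values. Apply \eqref{E} to it, with $w(u,v)=uv$.
\end{proof}

A \emph{copy} of an element or tensor is its image under a renaming of the variables.

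\begin{lem}\label{degree_p}
We are in case \textup{(b)}. The involution is trivial on $\mathcal Z$, and
\begin{equation}\label{Zp}
\sum_{\pi\in S_p}Z_{\pi(1)}\cdots Z_{\pi(p)}=0
\end{equation}
for all $Z_i\in M_2(A)$ of the shape in \textup{(b)}.
\end{lem}
\begin{proof}
There is a non-zero symmetric element of $\mathcal Z\cap A_+$: take $\gamma+\gamma^*$ or, if this is zero, the product of two copies of $\gamma$ in disjoint variables. Polarise the identity in (a) or (b), multiply its $n$ arguments by copies of this element in new variables, and cancel. This shows that the polarised identity holds over $A$, and not only over $A_+$. If $n<p$, setting all arguments equal to $1$ gives $n!=0$, which is absurd. So we are in case (b) with $p\le n<2p$. Setting $n-p$ arguments equal to $1$ gives $n!/p!$ times \eqref{Zp}, and $p\nmid n!/p!$.

Let $l=(p-1)/2$, and let $\zeta_1,\dots,\zeta_p$ be copies in disjoint variables of a skew element $\zeta\in\mathcal Z$. In \eqref{Zp} take $l+1$ matrices $\left(\begin{smallmatrix}0&\zeta_i\\0&0\end{smallmatrix}\right)$ and $l$ matrices $\left(\begin{smallmatrix}0&0\\\zeta_i&0\end{smallmatrix}\right)$. We get $(l+1)!\,l!\,\zeta_1\cdots\zeta_p=0$, so $\zeta=0$.
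\end{proof}

\subsection{The trace}
Let $A\otimes_{\mathcal Z}A$ act on $A$ by $(a\otimes b)z=azb^*$. If $\alpha$ acts as zero, then $\mu(\alpha')\mu'(\alpha''^*)=0$ for all $\mu,\mu'\in\mathcal M$. Lemma \ref{central} then shows that $\alpha$ is killed by the product of any two copies of $\gamma$. The same lemma gives $\gamma z^*=\sum\phi_i(z)a_i^*$. So there is a tensor $\tilde\tau$ which acts as $z\mapsto\gamma z^*$.

We shall calculate with the fraction $\tau=\tilde\tau/\gamma$, using the following convention. Each occurrence of $\tau$ stands for a copy of this fraction in variables which occur nowhere else. An equation means the equation obtained by clearing denominators, after multiplying by further such copies of $\gamma$ if it is an equation between tensors. With this convention the action on $A$ is faithful, so all copies of $\tau$ are equal. By Lemma \ref{cancel} (2) the usual rules for fractions hold, and a non-zero central fraction in separate variables can be cancelled from an equation in $A$.

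The element $\tau$ plays the role of the Goldman element of an Azumaya algebra. Since it acts as the involution, we have
\begin{equation}\label{tau}
\tau'z\tau''^*=z^*,\qquad\tau^2=1,\qquad\tau(a\otimes b)=(b\otimes a)\tau.
\end{equation}
Put $\Tr(z)=\tau'z\tau''$ and $\delta=\Tr(1)$. The last rule in \eqref{tau}, with $a=1$ or $b=1$, shows that $\Tr(z)$ is central and that $\Tr(uv)=\Tr(vu)$. From $\tau^2=1$ we get $\Tr(\tau'u)\tau''=u$. In particular the form $\Tr(uv)$ is non-degenerate, and
\begin{equation}\label{wick}
\begin{gathered}
\Tr(\tau'u)\Tr(\tau''v)=\Tr(uv),\qquad\Tr(\tau'u\tau''v)=\Tr(u)\Tr(v),\\
\Tr(\tau'u\tau''^*v)=\Tr(u^*v).
\end{gathered}
\end{equation}

For $g\in S_j$ let $\Tr_g(a_1,\dots,a_j)$ be the product of $\Tr(a_ia_{g(i)}a_{g^2(i)}\cdots)$ over the cycles of $g$. Let $\mathcal K_j\subset\kbar[S_j]$ consist of those $\sum c_gg$ for which $\sum c_g\Tr_g$ vanishes identically. By \eqref{wick}, substituting $\tau'a_i,\tau''a_{i'}$ for $a_i,a_{i'}$ multiplies $g$ by the transposition $(i\,i')$. Permuting the arguments conjugates $g$. So $\mathcal K_j$ is a two-sided ideal.

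\begin{lem}\label{sign}
We have $\delta\ne0$. Moreover, $\tau'^*z\tau''=z^*$ and $\Tr(z^*)=\Tr(z)$ for all $z$.
\end{lem}
\begin{proof}
Diagonal matrices in \eqref{Zp} show that $\mathcal K_{p+1}$ contains the sum of all $(p+1)$-cycles. Multiply this sum by a permutation $g$ with cycle lengths $2$ and $p-1$, and set all arguments but one equal to $1$. If $\delta=0$ we obtain $n(g)\Tr(a)=0$, where $n(g)$ is the number of $(p+1)$-cycles $c$ such that $gc$ is a $(p+1)$-cycle. Let $\chi_b$ be the character of the $b$-th exterior power of the standard $p$-dimensional representation of $S_{p+1}$. Frobenius' formula and the congruence $b!\,(p-b)!\equiv(-1)^bb$ give, modulo $p$,
$$n(g)=\frac1{p+1}\sum_{b=0}^pb!\,(p-b)!\,\chi_b(g)\equiv\sum_b(-1)^bb\,\chi_b(g).$$
The last sum is the derivative at $q=1$ of $\sum_b(-q)^b\chi_b(g)=(1+q)(1-q^{p-1})$. So $n(g)\equiv2$ and $\Tr=0$, a contradiction. Thus $\delta\ne0$.

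The tensor $\tau^*=\tau'^*\otimes\tau''^*$ also satisfies the last two rules in \eqref{tau}. So $\tau\tau^*$ commutes with $A\otimes_{\mathcal Z}A$, and therefore acts as a central fraction $\eta$. Then $\tau^*=\eta\tau$ and $\Tr(z^*)=\Tr(z^*)^*=\tau''^*z\tau'^*=\eta\,\tau''z\tau'$. The last two rules in \eqref{tau}, applied with $\tau$ in place of $a\otimes b$, give $\tau''\otimes\tau'=\tau$. Hence $\Tr(z^*)=\eta\Tr(z)$. Taking $z=1$ and cancelling $\delta$ we get $\eta=1$. Both formulas follow.
\end{proof}

\begin{lem}\label{xy}
Let $l=(p-1)/2$. Then $(xy)^l=0$ for all skew $x,y\in A$.
\end{lem}
\begin{proof}
Put $u=xy$ and $Z=\left(\begin{smallmatrix}0&x\\y&0\end{smallmatrix}\right)$. By \eqref{Zp} we have $\sum_{i+i'=2l}Z^iZ'Z^{i'}=0$. Taking $Z'=\left(\begin{smallmatrix}0&z-z^*\\0&0\end{smallmatrix}\right)$ and $Z'=\left(\begin{smallmatrix}z&0\\0&z^*\end{smallmatrix}\right)$ we get
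$$\sum_{i+i'=l}u^i(z-z^*)(u^*)^{i'}=0,\qquad\sum_{i+i'=l}u^izu^{i'}+\sum_{i+i'=l-1}u^ixz^*yu^{i'}=0.$$
Substitute $z=\tau'$ and multiply by $\tau''$ on the right. Put $v=\sum_{i+i'=l}u^i\Tr(u^{i'})$. By Lemma \ref{sign}, and since $yu^{i'}$ is skew, the two equations become $v-(l+1)u^l=0$ and $v-lu^l=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
Consider products of traces in which each of $j$ arguments occurs exactly once, with or without a star. Give each argument a left and a right end, which are interchanged by the star. By Lemma \ref{sign} such a product depends only on the perfect matching of the $2j$ ends which records adjacency. By \eqref{wick}, substituting $\tau'a,\tau''a'$ for two arguments $a,a'$ exchanges their left ends. Together with the substitutions $a\mapsto a^*$ these exchanges generate $S_{2j}$. So a linear relation between such products remains true after any permutation of the ends.

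Polarise the relation $\Tr((xy)^l)=0$, and put $x_i=a_i-a_i^*$ and $y_i=b_i-b_i^*$. Every resulting matching is a bijection between the $2l$ ends of the $a_i$ and the $2l$ ends of the $b_i$. Permute the ends so that the former all become right ends and the latter all become left ends. This yields
$$F=\sum_{g,g'\in\mathcal B}\sgn(gg')\,g\,g_0\,g'\in\mathcal K_{2l},$$
where $\mathcal B=S_2\wr S_l$ and $g_0$ has coset type $(l)$.

Since $2l<p$, the algebra $\kbar[S_{2l}]$ is semisimple and its simple modules are the reductions of the Specht modules. For a partition $\mu$ of $l$, the zonal spherical function $\omega^\mu$ of the pair $(S_{2l},\mathcal B)$ belongs to the Specht module of $2\mu$. By \cite[VII.2, Example 2]{Ma},
$$\omega^\mu(g_0)=\frac1{2^{l-1}(l-1)!}\prod_{(i,j)\in\mu,\ (i,j)\ne(1,1)}\bigl(2(j-1)-(i-1)\bigr).$$
For a hook $\mu=(u+1,1^v)$ with $u+v=l-1$ this is a $p$-adic unit. Twisting by the sign character, we see that $F$ acts non-trivially on the Specht module of the conjugate partition $\lambda=(2\mu)'=(v+1,v+1,1^{2u})$. So $\mathcal K_{2l}$ contains the block of $\lambda$. In particular it contains an idempotent Young symmetriser $e=\sum e_gg$ of shape $\lambda$ with $(1\,2)e=-e$.

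Set $a_3=\dots=a_{2l}=1$ in the relation given by $e$. Because $(1\,2)e=-e$, the result has the form
$$P(\delta)\bigl(\Tr(a_1)\Tr(a_2)-\Tr(a_1a_2)\bigr)=0,$$
where the polynomial $P$ satisfies $P(X)(X^2-X)=\sum_ge_gX^{\#\text{cycles of }g}$. By the hook content formula $P$ is a unit multiple of
$$P_u(X)=\prod_{i=2}^{2u+1}(X-i)\prod_{i=1}^v(X+i)(X+i-1).$$
If $P_u(\delta)\ne0$, then cancellation and non-degeneracy give $a=\Tr(a)$ for all $a\in A$. Every element is then central, hence symmetric, which is false. So $P_u(\delta)=0$ for $0\le u\le l-1$.

Taking $u=l-1$ and cancelling non-zero factors shows that $\delta$ is the class of an integer $d$ with $2\le d\le2l-1$. Now take $u=\lfloor d/2\rfloor-1$. Then $d>2u+1$ and $d+v=l+\lceil d/2\rceil\le2l<p$. So $P_u(\delta)\ne0$, a contradiction.
\end{proof}

\section{Classical groups}\label{sec_classical}

Let $H$ be $\SL_N$ with $N<p$, or $\Sp_N$ or $\SO_N$ with $p$ odd and $N<2p$. Let $V$ be the standard representation and let $M=\End V$. In the last two cases $*$ denotes the adjoint with respect to the invariant form. Let $g_1,\dots,g_m:H^m\to M$ be the coordinate maps. Put $R=\kbar[H^m]^H$ and $\mathcal C_j=(\kbar[H^m]\otimes V^{\otimes j})^H$. We consider $j>0$ only for $H=\SO_N$.

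\begin{lem}\label{FFT}
For each $j$ there is a finite set of equivariant polynomial maps $F:M^l\to V^{\otimes j}$, independent of $m$, with the following property. The elements $F(w_1,\dots,w_l)$, where the $w_i$ are words in $g_1^{\pm1},\dots,g_m^{\pm1}$, generate the algebra $R$ if $j=0$, and the $R$-module $\mathcal C_j$ if $j>0$.
\end{lem}
\begin{proof}
With $M^m$ in place of $H^m$, and adjoints in place of inverses, this follows from the first fundamental theorems of Donkin \cite{Do}, Zubkov \cite{Zu} and Lopatin \cite[Theorem 1]{Lo1}. For $\SL_N$ and $\Sp_N$ the invariants are generated by the coefficients of the characteristic polynomials of words. For $\SO_N$, apply Lopatin's theorem to the quiver with $m$ loops at an $N$-dimensional vertex and $j$ arrows coming from $1$-dimensional vertices. The invariants of $m$ matrices and $j$ vectors are then generated by the coefficients of characteristic polynomials of closed paths, and by partial linearisations of Pfaffians of size at most $N+j$ evaluated on paths. Take the part which is linear in each vector.

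It remains to see that restriction $(\kbar[M^m]\otimes V^{\otimes j})^H\to\mathcal C_j$ is surjective. The equations $\det a_i=1$, respectively $a_i^*a_i=1$, are given by an equivariant map from $M^m$ to an $H$-module $U$. They define a smooth complete intersection, and $H^m$ is one of its connected components. Let $I$ be its ideal. The modules $V$, $\kbar[M^m]$ and $\kbar[U]$ have good filtrations \cite{Do,Zu}; here $U$ is trivial or a direct summand of $M^m$. So do their tensor products \cite[II.4.21]{Ja}. The bar complex is a right resolution of $\bigwedge^iU^*$, of length $i-1$, by sums of tensor products of symmetric powers of $U^*$. Hence $H^i(H,\bigwedge^iU^*\otimes\kbar[M^m]\otimes V^{\otimes j})=0$ for $i\ge1$. The Koszul resolution now gives $H^1(H,I\otimes V^{\otimes j})=0$.
\end{proof}

\begin{lem}\label{poly}
Fix $r$ and $j$. Let $m=r+s$ and let $\mm\subset R$ be the ideal of a special point. Then $\dim\mm/\mm^2$ and $\dim\mathcal C_j/\mm\mathcal C_j$ are bounded by a polynomial in $s$ which does not depend on the point.
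\end{lem}
\begin{proof}
Let $\mathcal E\subset\kbar[H^m]\otimes M$ be the $R$-span of the words in the $g_i^{\pm1}$, and let $E=\mathcal E/\mm\mathcal E$. Let $J$ be the kernel of the map $E\to M$ given by evaluation at the tuple $(\bar g_1,\dots,\bar g_r,1,\dots,1)$.

We claim that the ideal of $E$ generated by the $g_i-1$ with $i>r$ is nilpotent, of index at most some $c$ independent of $s$ and $\mm$. The non-leading coefficients of the characteristic polynomial of a lift of $a\in J$ lie in $\mm$, so $a^N=0$. For $\SL_N$ the claim therefore follows from the Nagata--Higman theorem \cite{Hi}, which gives $J^{2^N-1}=0$.

A self-adjoint endomorphism of a symplectic space of dimension $2n$ satisfies its Pfaffian characteristic polynomial, which has degree $n$. Apply this in the same way to $V$ if $H=\Sp_N$, and to the symplectic space $V\otimes\kbar^2$ if $H=\SO_N$. We find that $J$ satisfies hypothesis (a) of Theorem \ref{nil} with $n=N/2$, respectively hypothesis (b) with $n=N$. So the skew elements of $J$ generate an ideal of $E$ which is nilpotent of bounded index. For $i>r$ this ideal contains
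$$g_i-g_i^{-1}=g_i^{-1}(g_i+1)(g_i-1).$$
Since $g_i-1\in J$ is nilpotent and $p$ is odd, $g_i+1$ is a unit. The claim follows.

Let $E'$ be the $\kbar$-span of the words in $\mathcal E/\mm^2\mathcal E$. Let $E''\subset E'$ be the span of the words in $g_1^{\pm1},\dots,g_r^{\pm1}$. These last words generate a finite module over $\kbar[H^r]^H$, so $\dim E''$ is bounded independently of $s$ and $\mm$. By the claim, $E'$ is spanned by the products
$$e_0(g_{i_1}-1)e_1\cdots(g_{i_n}-1)e_n,\qquad n<2c,\quad i_1,\dots,i_n>r,\quad e_0,\dots,e_n\in E''.$$
So $\dim E'=O((s+1)^{2c})$.

Modulo $\mm^2\mathcal C_j$, the value of a map $F$ from Lemma \ref{FFT} on elements of $\mathcal E$ depends only on their classes modulo $\mm^2\mathcal E$. So $F$ induces a polynomial map $(E')^l\to\mathcal C_j/\mm^2\mathcal C_j$ of bounded degree. The span of its values has dimension polynomial in $\dim E'$. Now apply Lemma \ref{FFT}.
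\end{proof}

\begin{prop}\label{classical}
A simply connected simple group of type $A$, $B$, $C$ or $D$ has polynomial growth if $p$ does not divide the order of its Weyl group.
\end{prop}
\begin{proof}
The assumption on $p$ is the one made at the start of this section. For $\SL_N$ and $\Sp_N$ use Lemmas \ref{special} and \ref{poly}.

For $\Spin_N$ let $r=r(\Spin_N)$ and $H=\SO_N$, and put $R'=\kbar[\Spin_N^r\times H^s]^{\Spin_N}$. The map $X_{r+s}(\Spin_N)\to\Spec R'$ is the quotient by $\{\pm1\}^s$. Special points have trivial stabiliser, so the map is \'etale at them. The tangent space at such a point therefore has dimension at most $\dim\mm/\mm^2+\dim R'/\mm R'$, where $\mm\subset R$ is the ideal of its image.

View $\Spin_N$ inside the Clifford algebra $\mathrm{Cl}\cong\bigoplus_i\bigwedge^iV$, and let $\ell:\mathrm{Cl}\to\kbar$ be the projection onto the scalars. If $f\in\kbar[\Spin_N]$ is odd under $g\mapsto-g$, then $g\mapsto f(g)g$ descends to a map $H\to\mathrm{Cl}$. This construction has the equivariant $\kbar[H]$-linear left inverse $\psi\mapsto(g\mapsto\ell(\psi(g)g^{-1}))$. So $\kbar[\Spin_N]$ is an equivariant direct summand of $\kbar[H]\otimes(\kbar\oplus\mathrm{Cl})$.

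Now $\bigwedge^iV\cong\bigwedge^{N-i}V$, and for $i\le N/2<p$ this module is a direct summand of $V^{\otimes i}$. Hence the $R$-module $R'$ is a direct summand of a finite sum of modules $\mathcal C_j$, and the list of indices $j$ does not depend on $s$. Lemmas \ref{poly} and \ref{special} finish the proof.
\end{proof}

\section{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Corollary \ref{reduction} and Theorem \ref{exp}.

For part (2) let $m=\lfloor h/\dim\mathfrak g\rfloor$, let $\Gamma=\Fhat_m$, and let $\rhobar$ be trivial. Then $h(\Thetabar)=m\dim\mathfrak g\le h$. The variety $X_m(G^0_{\kbar})$ is open in $X_m(G_{\kbar})$. So the assertion follows from \eqref{tangent} and Proposition \ref{lower}, applied to the split model of $G^0_{\kbar}$ over $\Zp$.

For part (3) choose $p_0$ so that Proposition \ref{large} applies to the five exceptional types whenever $p>p_0$. The group $G_{\kbar}$ is the quotient of a product of a torus and simply connected simple groups $H_i$ by a finite central subgroup scheme. This subgroup scheme embeds into the centre of $\prod H_i$, whose order divides $|W|$ and so is prime to $p$. A torus has polynomial growth, and so does each $H_i$ by Propositions \ref{classical} and \ref{large}. By Lemma \ref{isogeny} the same holds for $G_{\kbar}$, and Corollary \ref{reduction} gives the bound.
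\end{proof}

\end{document}
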